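\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The failure of Sakai's theorem for operator algebras]
{A short proof that Sakai's theorem fails for nonselfadjoint operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Magajna constructed a commutative unital operator algebra which is a
dual Banach space, but whose product is not separately weak* continuous. We give
a short, self-contained proof of their theorem, in which the main estimate is
the triangle inequality in the plane. A variant gives a commutative unital
operator algebra which is a dual Banach space, but is not even algebraically
isomorphic to a $\sigma$-weakly closed operator algebra.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator algebra} is a norm closed subalgebra of a $C^*$-algebra. A
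\emph{dual Banach space} is a space linearly isometric to the dual of a Banach
space. Scalars are complex.

Sakai proved that a $C^*$-algebra which is a dual Banach space is a von Neumann
algebra \cite[Theorem 1.16.7]{S}. By work of Le Merdy, Blecher and Magajna
\cite{LM,B,BM1}, an operator algebra with an \emph{operator space} predual can
likewise be represented as a $\sigma$-weakly closed algebra. A Banach space
predual is not enough:

\begin{theorem}[Blecher--Magajna {\cite[Theorem 3.2]{BM2}}]\label{main}
There are a commutative operator algebra $D$ with an identity of norm $1$, which
is a dual Banach space, and a nilpotent $p\in D$, such that multiplication by
$p$ is not weak* continuous. Moreover, no algebra isomorphism from $D$ onto a
$\sigma$-weakly closed operator algebra is a weak* homeomorphism.
\end{theorem}

\subsection*{The known proof}
The only earlier proof that I know is the original one. It begins with a lemma
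determining the $\tau\in\ell^\infty$ for which $\|y\|_1^2+|\tau(y)|^2$ is weak*
lower semicontinuous on $\ell^1$. This involves expanding a double series, a
case analysis of its negative terms, and a limiting argument. The proof then
describes the unit ball of $D$ by a quadratic inequality, and splits the
function in that inequality into four terms whose semicontinuity is checked
separately. Finally it applies a criterion for dual norms.

\subsection*{What is new}
The algebra, and the idea of twisting the predual of $\ell^1$, are taken from
\cite{BM2}. The new observation is that in a suitable basis of $D$,
\emph{truncating an expansion does not increase the norm}. This is the one-line
inequality \eqref{key} below, and it replaces the whole semicontinuity analysis.
Section~\ref{proof} contains the complete proof of Theorem~\ref{main}. It uses
nothing beyond the Hahn--Banach theorem and $c_0^*=\ell^1$.

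Sections~\ref{remarks} and~\ref{further} are not needed for that proof.
Section~\ref{remarks} shows that the same inequality gives a three-dimensional
counterexample to the nonselfadjoint form of Tomiyama's theorem.
Section~\ref{further} proves the following strengthening of
Theorem~\ref{main}, which to my knowledge is new.

\begin{theorem}\label{strong}
There is a separable commutative operator algebra with an identity of norm $1$
which is a dual Banach space, but which is not isomorphic, even as a complex
algebra, to any Banach algebra having a predual that makes its product
separately weak* continuous. In particular, it is not isomorphic to any
$\sigma$-weakly closed operator algebra.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $N=\left[\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right]$. For
$b,w\in\C$ we have the standard formula
\begin{equation}\label{two}
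 \|b1+wN\|=|w|+\sqrt{|w|^2+|b|^2}.
\end{equation}
Indeed, the singular values $s_1\ge s_2$ satisfy $s_1s_2=|b|^2$ and
$s_1^2+s_2^2=2|b|^2+4|w|^2$, so $s_1-s_2=2|w|$ and
$s_1+s_2=2\sqrt{|w|^2+|b|^2}$.

\subsection*{Step 1: the algebra}
Let $\Delta$ be the product of countably many closed unit discs, with coordinate
functions $z_1,z_2,\dots$. In the $C^*$-algebra $C(\Delta,M_2)$ put
\[
 u_0=1,\qquad u_j=1+z_jN\quad(j\ge1),\qquad
 D=\Bigl\{\sum_{j\ge0}y_ju_j: y\in\ell^1\Bigr\}.
\]
For $x=\sum y_ju_j$, write $b=\sum_{j\ge0}y_j$ and $r=\sum_{j\ge1}|y_j|$. Then
$x=b1+fN$, where $f=\sum_{j\ge1}y_jz_j$ has maximum modulus $r$. By \eqref{two},
\begin{equation}\label{norm}
 \|x\|=r+\sqrt{r^2+|b|^2}.
\end{equation}
Hence $\|y\|_1\le |b|+2r\le2\|x\|\le6\|y\|_1$. So $y\mapsto x$ is a Banach space
isomorphism of $\ell^1$ onto $D$, and $D$ is closed. Since $1\in D$ and $N^2=0$,
$D$ is a commutative operator algebra with an identity of norm $1$.

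\subsection*{Step 2: truncation is contractive}
Let $P_nx=\sum_{j\le n}y_ju_j$ and $t=\sum_{j>n}|y_j|$, where $n\ge0$. Passing
from $x$ to $P_nx$ lowers $r$ by $t$ and raises $|b|$ by at most $t$. By
\eqref{norm} and the triangle inequality in the plane,
\begin{equation}\label{key}
 \|P_nx\|\le r-t+\sqrt{r^2+(|b|+t)^2}\le r+\sqrt{r^2+|b|^2}=\|x\|.
\end{equation}

\subsection*{Step 3: the predual}
This is the classical argument for a monotone boundedly complete basis
(compare \cite[Section 1.b]{LT}). Let $D_*\subset D^*$ be the closed span of the
coordinate functionals $x\mapsto y_j$. Under the isomorphism $D\cong\ell^1$ it
corresponds to $c_0$, so the canonical contraction $D\to(D_*)^*$ is bijective.
It is also isometric. Given $x$, choose $\varphi\in D^*$ of norm $1$ with
$\varphi(x)=\|x\|$. The functionals $\varphi\circ P_n$ lie in $D_*$, have norm at
most $1$ by \eqref{key}, and satisfy $\varphi(P_nx)\to\|x\|$. Thus $D$ is a dual
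Banach space. Moreover $u_j\to0$ weak*, as the unit vectors do in
$\ell^1=c_0^*$.

\subsection*{Step 4: discontinuity}
Put $p=u_1-u_0=z_1N$. Then $p^2=0$, and
\[
 pu_j=p\ne0\quad\text{for all }j,\qquad\text{although }u_j\to0\text{ weak*}.
\]
So multiplication by $p$ is not weak* continuous. In a $\sigma$-weakly closed
operator algebra, multiplication by any fixed element is weak* continuous. This
gives the last assertion of the theorem. \qed

\section{Two by-products}\label{remarks}

\subsection*{The original predual}
Steps 1--3 work unchanged for $u_j=\alpha_j1+z_jN$ $(j\ge1)$ whenever all
$|\alpha_j|\le1$, with $b=y_0+\sum_{j\ge1}\alpha_jy_j$. The algebra stays the
same and only the predual changes. Up to an isometric algebra isomorphism,
$\alpha=(0,\frac12,\frac12,\dots)$ gives the example of \cite{BM2} with its
original weak* topology. On the other hand, $\alpha=0$ gives a predual for which
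the product, now given in coordinates by
$(b,f)(b',f')=(bb',bf'+b'f)$, \emph{is} separately weak* continuous. So
Theorem~\ref{strong} needs a different algebra.

\subsection*{Contractive projections}
Blecher and Magajna deduced from Theorem~\ref{main} that Tomiyama's theorem on
conditional expectations fails for operator algebras
(\cite[Corollary 3.6]{BM2}; see also the introduction of \cite{BN}). Step 2
gives an explicit example.

\begin{corollary}
There is a three-dimensional commutative unital operator algebra with a unital
contractive projection onto a subalgebra which is not a module map over that
subalgebra.
\end{corollary}

\begin{proof}
In the notation of Section~\ref{proof}, restrict $P_1$ to the algebra
$\operatorname{span}\{u_0,u_1,u_2\}$. Its range is the subalgebra
$\operatorname{span}\{1,p\}$, and $P_1(pu_2)=p\ne0=pP_1(u_2)$.
\end{proof}

The dimension is minimal, since in smaller dimensions the range is $\C1$ or the
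whole algebra.

\section{Proof of Theorem \ref{strong}}\label{further}

\subsection*{The algebra}
We use the familiar encoding of a bilinear form by commuting nilpotent
$3\times3$ operator matrices, as in \cite{V}. Let $(e_j)_{j\ge0}$ be the standard
basis of $\ell^2$, and let $\xi_j=(e_0+e_j)/5$ for $j\ge1$. On
$H=\C\oplus\ell^2\oplus\C$ put
\[
 S_j=\begin{bmatrix}0&\xi_j^*&0\\0&0&\xi_j\\0&0&0\end{bmatrix},\qquad
 E=\begin{bmatrix}0&0&2\\0&0&0\\0&0&0\end{bmatrix},\qquad q=E/50.
\]
Then $\|S_j\|=\sqrt2/5<1/3$. The elements $v_j=S_j+z_jE$ of $C(\Delta,B(H))$
satisfy
\[
 v_iv_j=(1+\delta_{ij})q,\qquad v_jE=Ev_j=E^2=0 .
\]
Let $A$ consist of the elements
\[
 x=a1+cE+\sum_{j\ge1}y_jv_j\qquad(a,c\in\C,\ y\in\ell^1).
\]
The $(1,1)$ and $(1,3)$ entries give $\|x\|\ge|a|$ and
$\|x\|\ge2(|c|+\|y\|_1)$. As the $v_j$ are bounded, $(a,c,y)\mapsto x$ is an
isomorphism of $\ell^1$ onto $A$. So $A$ is a separable commutative operator
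algebra with an identity of norm $1$.

\subsection*{$A$ is a dual Banach space}
Let $P_nx=a1+cE+\sum_{j\le n}y_jv_j$. By the argument of Step 3, it suffices to
show that $\|P_nx\|\le\|x\|$. Put $r=\sum_{j\le n}|y_j|$ and
$t=\sum_{j>n}|y_j|$. We may assume that $t>0$. The function
\[
 F(s)=\max_{|w|\le1}\Bigl\|a1+(c+sw)E+\sum_{j\le n}y_jS_j\Bigr\|\qquad(s\ge0)
\]
is convex. The ranges of $\sum_{j\le n}y_jz_j$ and $\sum_jy_jz_j$ are the closed
discs about $0$ of radii $r$ and $r+t$. Therefore
\[
 \|P_nx\|=F(r),\qquad \|x\|\ge F(r+t)-t/3 .
\]
Deleting the sum in the definition of $F$ changes its value by at most $r/3$. By
\eqref{two}, the resulting function is
$G(s)=|c|+s+\sqrt{(|c|+s)^2+|a|^2}$, which satisfies $G(s)-G(0)\ge s$. By
convexity of $F$,
\[
 \frac{F(r+t)-F(r)}{t}\ge\frac{F(r+t)-F(0)}{r+t}
 \ge\frac{r+t-2r/3}{r+t}\ge\frac13 .
\]
Hence $\|x\|\ge F(r)=\|P_nx\|$.

\subsection*{No other norm and predual will do}
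For $x\in A$ we have $v_ix=av_i+(y_i+\sum_jy_j)q$. The elements $v_i,q$ are
linearly independent, and a constant sequence in $\ell^1$ is zero. So for
$\lambda\in\C$,
\begin{equation}\label{alg}
 v_ix=\lambda q\ \text{ for all }i
 \quad\Longrightarrow\quad x\in\C q\ \text{ and }\ \lambda=0 .
\end{equation}
Suppose that $B$ is the algebra $A$ equipped with some Banach algebra norm, and
with a predual making the product separately weak* continuous.

The quotient map $Q:A\to B/\C q$ has closed graph. Indeed, let $x_k\to0$ in $A$
and $Qx_k\to Qx$. Choose scalars $\lambda_k$ with $x_k+\lambda_kq\to x$ in $B$.
For each $i$, the sequence $(v_ix_k)_k$ tends to $0$ in $A$ and to $v_ix$ in $B$.
It lies in $\operatorname{span}\{v_i,q\}$, where the two norms are equivalent.
Thus $v_ix=0$ for all $i$, and $Qx=0$ by \eqref{alg}.

So $Q$ is bounded, and there are scalars $\mu_n$ such that $(v_n+\mu_nq)$ is
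bounded in $B$. Let $x$ be a weak* cluster point of this sequence. Since
$v_i(v_n+\mu_nq)=q$ for $n>i$, separate weak* continuity gives $v_ix=q$ for all
$i$. This contradicts \eqref{alg}. \qed

\end{document}
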